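\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\al}{\alpha}
\newcommand{\proof}{\noindent{\bf Proof:\ }}
\newcommand{\qed}{\hspace*{\fill}$\Box$\bigskip}

\begin{document}

\title{A short proof of the invertibility of adapted Sobolev perturbations
of identity on the Wiener space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:} {\small Let $U=I_W+u$ be an adapted perturbation of identity
on the classical Wiener space. \"Ust\"unel and Zakai proved that $U$ is almost
surely invertible when $u\in\DD_{p,1}(H)$ and
$\exp(\frac12\|\nabla u\|_2^2-\delta u)\in L^q(\mu)$, with $p>1$ and $q$
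conjugate exponents. We give a short proof, based on the Girsanov theorem and
on the fundamental theorem of calculus along the segment joining two preimages
of the same path. It proves more: it is enough that $u\in\DD_{1,1}(H)$ and that
the Girsanov exponential of $u$ has expectation one.}

\section{Introduction}

Let $\mu$ be the Wiener measure on $W=C_0([0,1],\R^d)$, and let $H$ be the
Cameron-Martin space, with norm $|h|_H^2=\int_0^1|\dot h_s|^2ds$. We study maps
$U=I_W+u$, where $u:W\to H$ has an adapted density $\dot u$, and we write
$$
\delta u=\int_0^1\dot u_s\cdot dW_s,\qquad
\rho(-\delta u)=\exp\left(-\delta u-\frac12|u|_H^2\right).
$$
The map $U$ is called almost surely invertible if there is a measurable
$V:W\to W$, with $V\mu$ equivalent to $\mu$, such that
$V\circ U=U\circ V=I_W$ $\mu$-almost surely. An adapted inverse is a strong
solution of the equation
\begin{equation}
\label{sde}
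dV_t=-\dot u_t\circ V\,dt+dW_t,\qquad V_0=0,
\end{equation}
whose drift may depend on the entire past of the path. When
$E[\rho(-\delta u)]=1$, the Girsanov theorem provides a weak solution.
Tsirelson's example \cite{Tsi} shows that there may be no strong one, even for a
bounded drift.

The main theorem of \"Ust\"unel and Zakai \cite[Theorem 5]{UZ} states that $U$
is almost surely invertible if $u\in\DD_{p,1}(H)$ for some $p>1$,
$E[\rho(-\delta u)]=1$ and
\begin{equation}
\label{uz}
E\left[\exp q\left(\frac12\|\nabla u\|_2^2-\delta u\right)\right]<\infty,
\qquad \frac1p+\frac1q=1.
\end{equation}
They smooth $u$ with the Ornstein-Uhlenbeck semigroup and invert the smoothed
maps by means of the change of variables formula for $H-C^1$ maps. They then
differentiate the inverses along an interpolation, bound the derivative by
Carleman's inequality, and pass to the limit with the help of uniform
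integrability and Lusin's theorem. Later, \"Ust\"unel \cite{U-CRAS,U-JFA}
characterized invertibility by the equality of the relative entropy of $U\mu$
and the energy $\frac12E[|u|_H^2]$. Other criteria, and results on stopping and
localization, are in \cite{U-pers,U-snr,Las,LU}.

We shall prove that $U$ is almost surely invertible as soon as
$u\in\DD_{1,1}(H)$ and $E[\rho(-\delta u)]=1$. Condition (\ref{uz}) is thus
unnecessary; we have not found this statement in the literature. The proof uses
none of the tools or criteria just listed, and it starts from the following
observation. If $u$ is smooth and $U(x+h)=U(x)$, then $h\in H$ and
$$
h+Kh=0,\qquad\mbox{where }K=\int_0^1\nabla u(x+\al h)\,d\al .
$$
Since $u$ is adapted, $K$ is a Volterra operator, and so $h=0$. For a Sobolev
map, the only obstacle is that $\nabla u$ is merely integrable, while the
segment might lie in a null set. But if the two endpoints are adapted shifts of
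the same Brownian motion, so is every point of the segment, and the Girsanov
theorem controls all these points at once.

Several ingredients are borrowed. The coupling of two weak solutions over one
Brownian motion is due to Yamada and Watanabe \cite{YW}; we include the few
lines that are needed. Estimating the law of convex combinations of two
solutions is a known way to prove pathwise uniqueness for finite dimensional
equations with singular drift, cf.\ \cite{GM,KR,FF}. Convexity in the drift is
also exploited in \cite{UZ}, where the maps are interpolated rather than the
preimages. What we add is Lemma \ref{segment}, an estimate with a single
positive weight for the whole segment, and its use on the Wiener space. It does
not depend on the dimension and loses no integrability.

Section \ref{prelim} fixes the notation and recalls two standard facts. The
theorem is proved in Section \ref{main}, where the result of \cite{UZ} is
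deduced from it. Section \ref{ext} contains a local version and some remarks on
the hypotheses.

\section{Preliminaries}
\label{prelim}

We denote by $(\calF_t)$ the completed canonical filtration of $W$, and by $E$
the expectation under $\mu$. For $w\in W$, let $\pi_tw=w(\cdot\wedge t)$. On
$H$, the maps $\pi_t$ are orthogonal projections, which increase strongly
continuously from $0$ to $I_H$. An $H$-valued random variable $a$ on a filtered
probability space is adapted if the process $t\to a(t)$ is adapted. Its density
$\dot a$ can then be chosen progressively measurable.

A cylindrical map is a finite sum
$\xi(w)=\sum_if_i(w(t_1),\ldots,w(t_k))\,h_i$, where $h_i\in H$ and the $f_i$
are smooth and bounded together with their derivatives. Its derivative is the
operator on $H$ given by
$\nabla\xi(w)h=\frac{d}{d\varepsilon}\xi(w+\varepsilon h)|_{\varepsilon=0}$.
Let $\|\cdot\|_2$ be the Hilbert-Schmidt norm. For $p\geq1$, the operator
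$\nabla$ is closable in $L^p$ (cf.\ \cite[Section 1.2]{Nua}), and
$\DD_{p,1}(H)$ is the completion of the cylindrical maps under the norm
$$
\|\xi\|_{p,1}=E[|\xi|_H^p]^{1/p}+E[\|\nabla\xi\|_2^p]^{1/p}.
$$
For $p>1$ this is the space used in \cite{UZ}, and it is contained in
$\DD_{1,1}(H)$.

\subsection{Volterra operators}

We call a Hilbert-Schmidt operator $K$ on $H$ a Volterra operator if
$\pi_tK=\pi_tK\pi_t$ for every $t\in[0,1]$. These operators form a closed
linear subspace of the Hilbert-Schmidt operators. The next lemma is well known.

\begin{lemma}
\label{volterra}
\begin{enumerate}
\item If $K$ is a Volterra operator, $h\in H$ and $h+Kh=0$, then $h=0$.
\item If $u\in\DD_{1,1}(H)$ is adapted, then $\nabla u$ is almost surely a
Volterra operator.
\end{enumerate}
\end{lemma}
\proof
1. The function $t\to\|\pi_tK\|_2^2$ is continuous, and its increment on
$[s,t]$ is $\|(\pi_t-\pi_s)K\|_2^2$. Cut $[0,1]$ into finitely many intervals
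$[s,t]$ on which this increment is less than one. On such an interval,
$\pi_sh=0$ implies
$$
\pi_th=(\pi_t-\pi_s)h=-(\pi_t-\pi_s)K\,\pi_th,
$$
hence $\pi_th=0$. By induction, $h=0$.

2. If $\xi$ is cylindrical, so is
$E[\xi|\calF_t](w)=\int\xi(\pi_tw+y-\pi_ty)\,\mu(dy)$, and differentiation gives
$\nabla E[\xi|\calF_t]=E[\nabla\xi|\calF_t]\,\pi_t$. This identity extends by
continuity to $\DD_{1,1}(H)$. Applied to the $\calF_t$-measurable map
$\xi=\pi_tu$, it shows that $\pi_t\nabla u=\pi_t\nabla u\,\pi_t$ almost surely.
This holds simultaneously for all rational $t$, hence for all $t$ by strong
continuity.
\qed

\subsection{Girsanov inequality}

Let $B$ be a Brownian motion on a filtered probability space
$(\Omega,(\calG_t),P)$ satisfying the usual conditions. For $a:\Omega\to H$
adapted, put
$$
L(a)=\exp\left(\int_0^1\dot a_s\cdot dB_s-\frac12|a|_H^2\right).
$$
The Girsanov theorem (cf.\ \cite[Chapter VIII]{RY}) says that if
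$E_P[L(a)]=1$, which is the case when $|a|_H$ is bounded, then $B-a$ is a
$(\calG_t)$-Brownian motion under $L(a)\,dP$. For an arbitrary adapted $a$ and
any Borel function $f\geq0$ on $W$, it follows that
\begin{equation}
\label{girsanov}
E_P[L(a)\,f(B-a)]\leq E[f].
\end{equation}
Indeed, stop $a$ when $|\pi_ta|_H$ reaches $n$. For the stopped process,
(\ref{girsanov}) is an equality, and this process coincides with $a$ on
$\{|a|_H<n\}$. Hence $E_P[L(a)f(B-a)1_{\{|a|_H<n\}}]\leq E[f]$, and we let
$n\to\infty$.

\section{A sufficient condition for invertibility}
\label{main}

Let $B$ be a Brownian motion on $(\Omega,(\calG_t),P)$ as above, and let
$a_0,a_1:\Omega\to H$ be adapted. For $\al\in[0,1]$, set
$$
a_\al=(1-\al)a_0+\al a_1,\qquad X_\al=B-a_\al .
$$
Thus $\al\to X_\al$ is the segment joining $X_0$ to $X_1$.

\begin{lemma}
\label{segment}
There is a random variable $m$, almost surely strictly positive, such that
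$$
E_P[m\,f(X_\al)]\leq E[f]
$$
for every $\al\in[0,1]$ and every Borel function $f\geq0$ on $W$.
\end{lemma}
\proof
Take $m=\min(L(a_0),L(a_1))$. The It\^o integral is linear and $|\cdot|_H^2$ is
convex, so $L(a_\al)\geq L(a_0)^{1-\al}L(a_1)^{\al}\geq m$ almost surely. Now
apply (\ref{girsanov}) to $a_\al$.
\qed

\noindent
In particular the law of each $X_\al$ is absolutely continuous with respect to
$\mu$, so the next statement does not depend on the version of $u$.

\begin{proposition}
\label{injective}
Let $u\in\DD_{1,1}(H)$ be adapted and let $U=I_W+u$. Then $X_0=X_1$ almost
surely on the event $\{U(X_0)=U(X_1)\}$.
\end{proposition}
\proof
Fix Borel versions of $u$ and $\nabla u$, the latter taking its values in the
Volterra operators. Put $h=X_1-X_0\in H$, so that $X_\al=X_0+\al h$. By Lemma
\ref{segment},
$$
E_P\left[m\int_0^1\|\nabla u(X_\al)\|_2\,d\al\right]
\leq E[\|\nabla u\|_2]<\infty .
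$$
Hence the Bochner integral $K=\int_0^1\nabla u(X_\al)\,d\al$ exists almost
surely, and it is a Volterra operator.

Choose cylindrical maps $\xi_n$, not necessarily adapted, with
$\sum_n\|\xi_n-u\|_{1,1}<\infty$. By the fundamental theorem of calculus,
\begin{equation}
\label{ftc}
\xi_n(X_1)-\xi_n(X_0)=K_nh,\qquad K_n=\int_0^1\nabla\xi_n(X_\al)\,d\al .
\end{equation}
Lemma \ref{segment} also gives
$$
E_P\Big[m\Big(|\xi_n-u|_H(X_0)+|\xi_n-u|_H(X_1)+\|K_n-K\|_2\Big)\Big]
\leq2\|\xi_n-u\|_{1,1}.
$$
The right hand side is summable and $m>0$, so the three terms on the left tend
to zero almost surely. Passing to the limit in (\ref{ftc}), we obtain
$u(X_1)-u(X_0)=Kh$, that is,
$$
U(X_1)-U(X_0)=h+Kh
$$
almost surely. The first part of Lemma \ref{volterra} concludes the proof.
\qed

\begin{theorem}
\label{main-thm}
Let $u\in\DD_{1,1}(H)$ be adapted, with $E[\rho(-\delta u)]=1$. Then $U=I_W+u$
is almost surely invertible. Its inverse is $V=I_W+v$ with $v:W\to H$ adapted,
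it satisfies $dV\mu/d\mu=\rho(-\delta u)$, and it is the pathwise unique strong
solution of (\ref{sde}).
\end{theorem}
\proof
The probability $d\nu=\rho(-\delta u)\,d\mu$ is equivalent to $\mu$, and by the
Girsanov theorem $U$ is an $(\calF_t)$-Brownian motion under $\nu$. Let
$\nu_b=\nu(\,\cdot\,|\,U=b)$, $b\in W$, be a regular conditional probability.
On $\Omega=W^3$, with coordinates $(B,X_0,X_1)$, define
$$
P(db,dx_0,dx_1)=\mu(db)\,\nu_b(dx_0)\,\nu_b(dx_1).
$$
Each pair $(B,X_i)$ has the law of $(U,I_W)$ under $\nu$. Thus $X_i$ has law
$\nu$, and
\begin{equation}
\label{same}
U(X_0)=B=U(X_1)\qquad P\mbox{-almost surely.}
\end{equation}

We check that $B$ is a Brownian motion for the completed filtration of
$(X_0,X_1)$, and therefore for its usual augmentation $(\calG_t)$. It has law
$\mu$, and it is adapted by (\ref{same}). Fix $t$ and let $A\in\sigma(\pi_t)$.
Under $\nu$, the path $U-\pi_tU$ is independent of $(1_A,\pi_tU)$, so that
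$\nu(A\,|\,U)=\nu(A\,|\,\pi_tU)$. In other words,
\begin{equation}
\label{causal}
b\to\nu_b(A)\ \mbox{ is $\calF_t$-measurable for every }A\in\sigma(\pi_t).
\end{equation}
Since $b-\pi_tb$ is independent of $\calF_t$ under $\mu$, we get, for
$A_0,A_1\in\sigma(\pi_t)$ and $g$ bounded and Borel,
\begin{align*}
E_P[1_{A_0}(X_0)1_{A_1}(X_1)\,g(B-\pi_tB)]
&=\int\nu_b(A_0)\,\nu_b(A_1)\,g(b-\pi_tb)\,\mu(db)\\
&=P(X_0\in A_0,X_1\in A_1)\,E_P[g(B-\pi_tB)].
\end{align*}
This is the required independence of the increments.

By (\ref{same}), $a_i=B-X_i=u(X_i)$ is $H$-valued and adapted, and Proposition
\ref{injective} yields $X_0=X_1$ almost surely. So, for $\mu$-almost every $b$,
the measure $\nu_b\otimes\nu_b$ is carried by the diagonal, which means that
$\nu_b$ is the Dirac mass at a point $V(b)$. The map $V$ is measurable and
adapted by (\ref{causal}), and $X_0=V(B)$ almost surely. Together with
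(\ref{same}), this gives
$$
U(V(B))=B,\qquad V(U(X_0))=X_0 .
$$
As $B$ has law $\mu$ and $X_0$ has law $\nu\sim\mu$, we conclude that
$V\mu=\nu$ and that $U\circ V=V\circ U=I_W$ $\mu$-almost surely. The identity
$U\circ V=I_W$ reads $V=I_W-u\circ V$, which is (\ref{sde}). Pathwise uniqueness
is a special case of Proposition \ref{injective}.
\qed

\noindent
Since $\DD_{p,1}(H)\subset\DD_{1,1}(H)$, Theorem \ref{main-thm} contains
\cite[Theorem 5]{UZ}. The abstract of \cite{UZ} states that result without the
assumption $E[\rho(-\delta u)]=1$, and this form follows too.

\begin{corollary}
\label{uz-cor}
If $u\in\DD_{p,1}(H)$, $p>1$, is adapted and satisfies (\ref{uz}), then
$E[\rho(-\delta u)]=1$ and $U=I_W+u$ is almost surely invertible.
\end{corollary}
\proof
The process $M_t=-\int_0^t\dot u_s\cdot dW_s$ is a martingale by the
Burkholder-Davis-Gundy inequality, and $e^{M_1}$ is integrable by (\ref{uz}).
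By Jensen's inequality,
$$
0\leq\exp\left(M_t-\tfrac12|\pi_tu|_H^2\right)\leq e^{M_t}
\leq E[e^{M_1}|\calF_t].
$$
This exponential local martingale is dominated by a uniformly integrable
martingale, so it is a martingale. Hence $E[\rho(-\delta u)]=1$ and Theorem
\ref{main-thm} applies.
\qed

\section{Extensions}
\label{ext}

The Sobolev regularity is needed only locally.

\begin{theorem}
\label{local-thm}
Let $u:W\to H$ be adapted, with $E[\rho(-\delta u)]=1$. Suppose that there are
increasing Borel sets $\Omega_n\subset W$, whose union has full measure, and
adapted maps $u_n\in\DD_{1,1}(H)$ such that $u=u_n$ almost surely on
$\Omega_n$. Then the conclusions of Theorem \ref{main-thm} hold.
\end{theorem}
\proof
The regularity of $u$ entered the proof of Theorem \ref{main-thm} only through
Proposition \ref{injective}. By Lemma \ref{segment}, $X_0$ and $X_1$ almost
surely avoid any given $\mu$-null set. Hence there is almost surely an $n$ such
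that $u(X_i)=u_n(X_i)$ for both $i=0$ and $i=1$. Applying Proposition
\ref{injective} to each $u_n$, we see that its conclusion holds for $u$.
\qed

\begin{remark}
{\rm Theorem 7 and Corollary 3 of \cite{UZ} prove invertibility when $\nabla u$,
respectively some $\nabla^ku$, is essentially bounded. Both assume that
$u\in\DD_{2,1}(H)$ and $E[\rho(-\delta u)]=1$, so both follow from Theorem
\ref{main-thm}, and the continuity hypothesis of the second can be omitted. The
logarithmic Sobolev inequality of \cite{UZ} is a separate result, which we
neither use nor reprove.}
\end{remark}

\begin{remark}
{\rm The assumption $E[\rho(-\delta u)]=1$ cannot be removed from Theorem
\ref{main-thm}. Take $d=1$ and $\dot u_t=-W_t^2$, so that $u\in\DD_{p,1}(H)$ for
all $p$. Suppose that $U(x)\geq4$ on $[\frac12,1]$, and let
$y(t)=4+\int_0^tx(s)^2ds$. On this interval $x\geq y\geq4$, hence
$(1/y)'\leq-1$ and $1/y(1)\leq\frac14-\frac12$, which is absurd. Thus the range
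of $U$ misses a set of positive Wiener measure.}
\end{remark}

\begin{remark}
{\rm The dimension $d$ plays no role. For a cylindrical Wiener process, take for
$W$ the Polish space $C_0([0,1],\R)^{\mathbb N}$, take for $H$ the paths with
$\dot h\in L^2([0,1],\ell^2)$, and let cylindrical maps depend on finitely many
coordinates. The proofs are unchanged.}
\end{remark}

\end{document}
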